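\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hr}{\hat r}

\begin{document}
\title{On graded Poisson-Lie structures on the external algebra of a simple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jacobi identity for the $\mathbb{Z}_2$-graded bicovariant bracket on the external algebra of a simple Poisson-Lie group with a non-triangular $r$-matrix is solved completely outside the series $A$. Each such group carries exactly two graded Poisson-Lie structures up to isomorphism. The same holds in the series $A$ for brackets with a nonzero constant term. For $SO(N)$ and $Sp(N)$ an explicit quartic bracket is given, while the exceptional groups need degree at least eight. All these structures are quantized to bicovariant algebras of the classical dimension.
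\end{abstract}

\section{Introduction}
The external algebra of a bicovariant calculus \cite{Wor} on a quantum group usually differs in size from the classical one. If the sizes do agree, the first order in the deformation parameter is a graded Poisson bracket on the algebra $\M$ of forms on the classical group $G$. The search for quantum external algebras of the classical dimension therefore begins with a question about Poisson brackets.

For $GL(N)$ and $SL(N)$ such brackets were found in \cite{AM0,AAM}. Arutyunov and Medvedev \cite{AM} then showed that on any matrix group bicovariance forces the bracket of the right-invariant forms $\theta$, called the bracket of the second order, to be
\begin{equation}\label{AMf}
\begin{split}
\{\theta_1,\theta_2\}={}&W^0_{12}+[\theta_1,[\theta_2,r]]_++\Tr_{34}(W^2_{1234}\theta_3\theta_4)\\
&+\Tr_{3456}(W^4_{123456}\theta_3\theta_4\theta_5\theta_6)+\dots
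\end{split}
\end{equation}
with constant invariant tensors $W^{2k}$. They imposed the Jacobi identity for $GL(N)$ and $SL(N)$, keeping only $W^0$ and $W^2$. The general solution, the other groups and the quantization were left as problems.

The subsequent answers were largely negative. Arutyunov, Isaev and Popowicz \cite{AIP} proved that the quadratic brackets for $SO(N)$ and $Sp(N)$ violate the Jacobi identity. Donin \cite{Don} found a parallel obstruction for the symmetric algebra outside the series $A$, and Beggs and Majid \cite{BM} excluded bicovariant differential structures of the classical dimension. On the positive side, a Hamiltonian Poisson space can be exponentiated to a quasi-Poisson one \cite{AKM} by means of the dynamical $r$-matrix of \cite{AMe}. Alekseev and Krutov \cite{AK} have applied this to odd $G$-modules with an invariant form. For the adjoint module the construction yields a particular solution of the form (\ref{AMf}), a series with Bernoulli numbers as coefficients. It does not describe the other solutions, or the brackets of the first order, between forms and functions.

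In this note $G$ is simple of rank $\ell$, $t$ is the split Casimir element, and $r\pm\kappa t$ solve the classical Yang-Baxter equation with $\kappa\ne0$. Then $W^0=\beta t$ for a number $\beta$. We prove the following.
\begin{enumerate}
\item For each $\beta\neq0$ the Poisson brackets (\ref{AMf}) depend on exactly $(\ell-1)2^{\ell-1}$ free parameters, and all of them are isomorphic. Outside the series $A$ there is none with $\beta=0$, so the list is complete.
\item For $SO(N)$ and $Sp(N)$ the series can be cut after $W^4$, whatever $N$ is. The bracket
\begin{equation}\label{quart}
\{\theta_1,\theta_2\}=\beta t+[\theta_1,[\theta_2,r]]_+-\frac{\kappa^2}{\beta}\,\theta_1^2\,t\,\theta_1^2
\end{equation}
is Poisson. A Poisson bracket of degree at most two in $\theta$ exists only in the series $A$, and one of degree less than eight only for the classical groups.
\item Every Poisson bracket (\ref{AMf}) extends to $\M$ in exactly two ways. Hence a simple group outside the series $A$ has exactly two graded Poisson-Lie structures up to isomorphism.
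\item Every structure with $\beta\ne0$ has a bicovariant quantization with the Poincar\'e-Birkhoff-Witt property. Its invariant forms carry a nilpotent differential obeying the usual Leibniz rule.
\end{enumerate}
So the obstruction of \cite{AIP} disappears, at the quantum level as well, once the $\mathbb{Z}$-grading is relaxed to the $\mathbb{Z}_2$-grading allowed in \cite{AM}. The one family that we do not classify is $SL(N)$, $N\geq3$, with $\beta=0$ and terms of degree higher than two.

Sec.~2 fixes the notation. The Jacobi identity for (\ref{AMf}) is solved in Sec.~3, and the solution is specialized to the classical and exceptional groups in Sec.~4. The brackets of the first order are found in Sec.~5 and the quantization in Sec.~6. Some comments are left to Sec.~7.

\section{Bicovariant brackets on the external algebra}
Let $G$ be a connected complex simple matrix group with Lie algebra $\G$. Fix a nondegenerate invariant form $\la\,,\ra$ on $\G$, equal to $\Tr xy$ for the classical groups, and an orthonormal basis $e_a$. Repeated indices are summed. We write
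$$
[e_a,e_b]=c_{abc}e_c,\qquad c(x,y,z)=c_{abc}x^ay^bz^c,\qquad t=e_a\otimes e_a .
$$
For $r=r^{ab}e_a\otimes e_b\in\G\wedge\G$ put $\hr e_b=r^{ab}e_a$ and $[x,y]_r=[\hr x,y]+[x,\hr y]$. We assume the modified classical Yang-Baxter equation
\begin{equation}\label{MY}
[\hr x,\hr y]-\hr[x,y]_r=-\kappa^2[x,y],\qquad\kappa\neq0 .
\end{equation}
This covers the standard $r$-matrix and all those of Belavin and Drinfeld. Equivalently, $r_\pm=r\pm\kappa t$ solve the classical Yang-Baxter equation. With $\hr_\pm=\hr\pm\kappa$, two more forms of (\ref{MY}) are
\begin{gather}
c(\hr x,\hr y,z)+c(\hr x,y,\hr z)+c(x,\hr y,\hr z)=-\kappa^2c(x,y,z),\label{MY1}\\
\hr_\pm[x,y]_r=[\hr_\pm x,\hr_\pm y].\label{MY2}
\end{gather}

The algebra $Fun(G)$ of regular functions is generated by the entries of a matrix $T\in G$. It carries the Sklyanin bracket $\{T_1,T_2\}=[r,T_1T_2]$. Let $\Lambda$ be the Grassmann algebra on the components of $\theta=\theta^ae_a$. The external algebra is $\M=\Lambda\otimes Fun(G)$. The coactions $\Delta_L:\M\to Fun(G)\otimes\M$ and $\Delta_R:\M\to\M\otimes Fun(G)$ are dual to the translations
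$$
(\theta,T)\mapsto(g\theta g^{-1},gT),\qquad(\theta,T)\mapsto(\theta,Tg).
$$
Infinitesimally they give two commuting representations of $\G$ by even derivations:
\begin{equation}
L_xT=-xT,\quad L_x\theta=[\theta,x];\qquad \bar L_xT=Tx,\quad\bar L_x\theta=0 .
\end{equation}
We abbreviate $L_{e_a}$ to $L_a$. The right-invariant elements of $\M$ form $\Lambda$.

A {\em bracket} is a parity preserving, graded skew-symmetric bilinear operation such that
$$
\{u,vw\}=\{u,v\}w+(-1)^{|u||v|}v\{u,w\}.
$$
It is {\em Poisson} if it obeys the graded Jacobi identity, which it suffices to check on generators. A bracket on $\M$ extending the Sklyanin bracket is {\em bicovariant} if $\Delta_L$ and $\Delta_R$ preserve brackets. As in \cite{AM}, a {\em graded Poisson-Lie structure} is a bicovariant Poisson bracket. Two structures are {\em isomorphic} if they are related by an even automorphism of $\M$ that fixes $Fun(G)$ pointwise and commutes with $\Delta_{L,R}$. These automorphisms are just the even $G$-equivariant automorphisms of $\Lambda$.

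Let us write any bracket as
\begin{equation}\label{dec}
\{u,v\}=r^{ab}(L_au\,L_bv-\bar L_au\,\bar L_bv)+\{u,v\}_{\rm inv}.
\end{equation}
The first summand restricts to the Sklyanin bracket. It is bicovariant, because for $\Delta=\Delta_{L,R}$ one has $\Delta L_x=(L_x\otimes1)\Delta$, $\Delta\bar L_x=(1\otimes\bar L_x)\Delta$ and $(\bar L_x\otimes1+1\otimes L_x)\Delta=0$. Hence (\ref{dec}) is bicovariant exactly when $\{\,,\}_{\rm inv}$ is invariant under both translations and vanishes on pairs of functions. Then $\Lambda$ is closed under the bracket, and on $\Lambda$ eq.~(\ref{dec}) is the formula (\ref{AMf}) of \cite{AM}. Applying $L_z$ to (\ref{dec}) we also get
\begin{equation}\label{cov}
L_z\{u,v\}-\{L_zu,v\}-\{u,L_zv\}=-\la z,[e_a,e_b]_r\ra\,L_au\,L_bv .
\end{equation}

Now introduce a commuting variable $p=p^ae_a\in\G$, and let $I^{j,m}$ be the space of invariant polynomials of degree $j$ in $\theta$ and $m$ in $p$. Let $1=m_1\le\dots\le m_\ell$ be the exponents of $\G$. Three facts from invariant theory will be needed.

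(a) By the Hopf-Koszul-Samelson theorem and a theorem of Bazlov \cite{Baz} (see \cite{DPP} for both),
\begin{equation}\label{Poin}
\begin{split}
\sum_jq^j\dim I^{j,0}&=\prod_{i=1}^{\ell}(1+q^{2m_i+1}),\\
\sum_jq^j\dim I^{j,1}&=(1+q^{-1})\prod_{i=1}^{\ell-1}(1+q^{2m_i+1})\sum_{i=1}^\ell q^{2m_i}.
\end{split}
\end{equation}

(b) The equivariant polynomial maps $\G\to\G$ are generated, over the invariant polynomials, by the gradients of the basic invariants \cite{Kos}.

(c) If a homogeneous invariant polynomial $P$ on $\G$ is not a polynomial in invariants of lower degree, then its transgression $\theta^a(\partial_aP)(\theta^2)\in\Lambda$ is nonzero (Cartan and Chevalley; see \cite[Sec.~2]{DPP}).

\section{Poisson brackets of the second order}
The aim of this section is to solve the Jacobi identity on $\Lambda$ without truncating (\ref{AMf}) and without choosing a group.

\subsection{Jacobi identity}
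Put $\theta_p=\la p,\theta\ra$. The bracket of odd generators is symmetric, so it is determined by
$$
\Pi=\tfrac12\{\theta_p,\theta_p\},
$$
which is even in $\theta$ and quadratic in $p$. For even $P$ define, with left derivatives in $\theta$,
\begin{equation}
P\circ P'=\frac{\partial P}{\partial p^a}\frac{\partial P'}{\partial\theta^a},\qquad
\nabla_P=\frac{\partial P}{\partial p^a}\frac{\partial}{\partial\theta^a}+\frac{\partial P}{\partial\theta^a}\frac{\partial}{\partial p^a}.
\end{equation}
Here $\nabla_P$ is an odd derivation, and $\nabla_PP'=P\circ P'+P'\circ P$ for even $P'$. Moreover,
\begin{equation}\label{Bia}
\nabla_P(P\circ P)=0 .
\end{equation}
Indeed, the two terms with mixed second derivatives cancel, and each of the other two contracts a symmetric tensor with a skew one.

The Leibniz rule gives $\{\theta_p,u\}=\Pi\circ u$ for $u\in\Lambda$. The Jacobi identity for three odd generators is symmetric in them, so by polarization it is equivalent to $\Pi\circ\Pi=0$.

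According to (\ref{dec}),
\begin{equation}
\Pi=\Pi_r+\Theta,\qquad\Pi_r=\tfrac12r^{ab}\xi_a\xi_b,\qquad\Theta=\sum_{k\ge0}\Theta_{2k},\quad\Theta_{2k}\in I^{2k,2}.
\end{equation}
Here $\xi_a=L_a\theta_p$ are the components of $\xi=[p,\theta]$. The polynomial $\Theta_{2k}$ encodes $W^{2k}$, and $\Theta_0=\frac\beta2\la p,p\ra$. Since $\Theta$ is invariant,
$$
\nabla_\Theta\xi_a=c_{bac}\Big(p^c\frac{\partial}{\partial p^b}+\theta^c\frac{\partial}{\partial\theta^b}\Big)\Theta=0 .
$$
So $\nabla_\Theta\Pi_r=0$, and $\Pi\circ\Pi$ has no cross terms. With $\eta=\hr\xi$ we find
$$
\Pi_r\circ\Pi_r=-\eta^dL_d\Pi_r=\eta^d\eta^aL_dL_a\theta_p=\tfrac12c(\eta,\eta,\xi)=-\tfrac{\kappa^2}6c(\xi,\xi,\xi).
$$
The last step uses (\ref{MY1}) and the symmetry of $c$ on odd arguments. The Jacobi identity thus becomes
\begin{equation}\label{J}
\Theta\circ\Theta=\tfrac{\kappa^2}{6}\,c(\xi,\xi,\xi).
\end{equation}

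\subsection{General solution}
We solve (\ref{J}) by an iteration of the kind used by Fedosov \cite{Fed}. The operators
$$
\delta=p^a\frac{\partial}{\partial\theta^a},\qquad\sigma=\theta^a\frac{\partial}{\partial p^a}
$$
commute with $G$ and satisfy
\begin{equation}\label{hom}
\delta^2=\sigma^2=0,\qquad\delta\sigma+\sigma\delta=j+m\quad\text{on }I^{j,m}.
\end{equation}
The part of (\ref{J}) of degree $2k-1$ in $\theta$ reads
\begin{equation}\label{rec}
\beta\,\delta\Theta_{2k}=E_k,
\end{equation}
where
$$
E_1=0,\qquad E_2=\tfrac{\kappa^2}{6}c(\xi,\xi,\xi)-\Theta_2\circ\Theta_2,\qquad
E_k=-\sum_{i=1}^{k-1}\Theta_{2i}\circ\Theta_{2k-2i}\quad(k\ge3).
$$

Let $\beta\ne0$, and suppose that the equations with numbers less than $k$ hold. For $P=\Pi_r+\Theta_0+\dots+\Theta_{2k-2}$ this means that $P\circ P=-E_k$ up to terms of higher degree in $\theta$. The lowest part of (\ref{Bia}) then gives $\delta E_k=0$. By (\ref{hom}), eq.~(\ref{rec}) is solvable, and its general solution is
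\begin{equation}\label{sol}
\Theta_{2k}=\frac{\sigma E_k}{(2k+2)\beta}+Y_k,\qquad Y_k\in\delta I^{2k+1,1}.
\end{equation}
No choice of the earlier $Y$'s obstructs a later step. The process stops because $\Lambda$ is finite dimensional. Note that $Y_k=0$ if and only if $\sigma\Theta_{2k}=0$.

Let us count the parameters. By (\ref{hom}),
$$
\dim\delta I^{2k+1,1}=\dim I^{2k+1,1}-\dim I^{2k+2,0}.
$$
Both polynomials (\ref{Poin}) vanish at $q=-1$, and at $q=1$ they equal $2^\ell$ and $\ell2^\ell$. Also $\dim I^{0,0}=\dim I^{1,1}=1$ and $I^{2,0}=0$. The sum over $k\ge1$ is therefore
$$
(\ell2^{\ell-1}-1)-(2^{\ell-1}-1)=(\ell-1)2^{\ell-1}.
$$

Next we compare the solutions, as in the proof of the Darboux theorem. An even equivariant automorphism $\psi$ of $\Lambda$ turns a solution into the bracket $\psi^{-1}\{\psi u,\psi v\}$. This is again a solution, since $\psi$ commutes with $L_a$ and so preserves the $r$-matrix term. The dilation $\psi\theta=\lambda\theta$ multiplies $\beta$ by $\lambda^2$. For $\psi\theta_p=\theta_p+V$ with $V\in I^{2k+1,1}$, $k\ge1$, the new $\Pi$ is
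$$
\psi^{-1}\big(\Pi+\Pi\circ V+\tfrac12\{V,V\}\big)=\Pi+\beta\,\delta V+(\text{degree}\ge2k+2).
$$
Such a map shifts $Y_k$ arbitrarily and leaves the earlier parameters unchanged. We can thus remove $Y_1,Y_2,\dots$ in turn, and we arrive at

\begin{theorem}\label{T1}
For every simple $G$ and every $\beta\ne0$, formula (\ref{sol}) is a bijection between the vector space $\bigoplus_{k\ge1}\delta I^{2k+1,1}$, of dimension $(\ell-1)2^{\ell-1}$, and the Poisson brackets (\ref{AMf}) with $W^0=\beta t$. Any two Poisson brackets (\ref{AMf}) with $W^0\ne0$ are related by an equivariant automorphism of $\Lambda$.
\end{theorem}

\subsection{Solution with vanishing parameters}
In Secs.~4 and 6 we need the solution with all $Y_k=0$ in closed form. Put
$$
\mu=\theta^2=\tfrac12\theta^a\theta^b[e_a,e_b],\qquad D=\ad\theta,\qquad Z=D^2=\ad\mu .
$$
The matrix $Z$ is skew-symmetric, its entries are even and nilpotent, and $Z\theta=Z\mu=0$. We claim that the solution is
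\begin{equation}\label{coth}
\Theta^F=\tfrac12\la p,F(Z)p\ra,\qquad F(x)=\kappa x\coth\frac{\kappa x}{\beta}=\beta+\frac{\kappa^2x^2}{3\beta}-\frac{\kappa^4x^4}{45\beta^3}+\dots
\end{equation}
This is the bracket supplied by the exponentiation of \cite{AKM,AK}, so the formula is not new. We check it directly in our conventions.

The conditions $\sigma\Theta^F_{2k}=0$, $k\ge1$, follow from $Z\theta=0$. It remains to verify (\ref{J}). Define a linear map $C_1$ on power series in three variables by
$$
C_1[x_1^ix_2^jx_3^k]=c(Z^iDp,Z^jp,Z^kp).
$$
Define $C_2$ and $C_3$ likewise, with $D$ in the second or the third argument. As $c$ is invariant, we may set $x_1+x_2+x_3=0$ inside each $C_i$. Invariance also gives
\begin{equation}\label{Dinv}
c(Du,v,w)+(-1)^{|u|}c(u,Dv,w)+(-1)^{|u|+|v|}c(u,v,Dw)=0,
\end{equation}
whence $C_1+C_2+C_3=0$.

For even $v$ the derivation $v^a\partial/\partial\theta^a$ sends $\mu$ to $-Dv$. Take $v=\partial\Theta^F/\partial p=F(Z)p$ and differentiate the powers of $Z$ one factor at a time. With $F_i=F(x_i)$ this gives
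$$
\Theta^F\circ\Theta^F=-\tfrac12C_3\Big[\frac{F(x_1)-F(-x_2)}{x_1+x_2}F_3\Big]=\tfrac12C_3[a_3],\qquad a_3=\frac{(F_1-F_2)F_3}{x_3}.
$$
Let $a_1$ and $a_2$ be obtained from $a_3$ by cyclic permutations. The cyclic symmetry of $c$ implies $C_1[a_1]=C_2[a_2]=C_3[a_3]$. The functions $z_i=\coth(\kappa x_i/\beta)$ satisfy $z_1z_2+z_2z_3+z_3z_1=-1$, and therefore $a_1-a_3=-\kappa^2x_2$ and $a_2-a_3=\kappa^2x_1$. Consequently
$$
6\,\Theta^F\circ\Theta^F=C_1[a_1-a_3]+C_2[a_2-a_3]=\kappa^2\big(c(Zp,Dp,p)-c(Dp,Zp,p)\big).
$$
By (\ref{Dinv}) with $u=v=Dp$ and $w=p$, this equals $-\kappa^2c(Dp,Dp,Dp)$. Since $\xi=-Dp$, eq.~(\ref{J}) holds.

\section{Poisson brackets of the second order for the classical and exceptional groups}
We now ask when $\beta$ can vanish, and how early the series (\ref{AMf}) can stop. Two observations apply to all groups.

First, $c(\xi,\xi,\xi)\ne0$ if $\ell\ge2$. To see this, take a regular $p$ in a Cartan subalgebra and evaluate the three-form on root vectors whose roots add up to zero.

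Second, by fact (b) every cubic equivariant map $\G\to\G$ is the gradient of a quartic invariant, because there are no linear invariants and only one quadratic invariant. Thus $I^{1,3}=\sigma I^{0,4}$, and (\ref{hom}) gives
$$
I^{2,2}=\delta I^{3,1}+\sigma I^{1,3}=\delta I^{3,1}.
$$
By (\ref{Poin}), $I^{4,0}=0$ and $\dim I^{3,1}$ is the number of exponents equal to $2$. So $I^{2,2}$ is one dimensional for $sl(N)$, $N\ge3$, and is zero otherwise (compare \cite{AIP,Don}).

Outside the series $A$, eq.~(\ref{rec}) with $k=2$ therefore reads $\beta\delta\Theta_4=\frac{\kappa^2}6c(\xi,\xi,\xi)\neq0$. For these groups
\begin{equation}\label{nonA}
\beta\ne0,\qquad\Theta_2=0,\qquad\Theta_4\ne0,
\end{equation}
and Theorem~\ref{T1} lists all the Poisson brackets (\ref{AMf}).

For a classical group $c(\xi,\xi,\xi)=2\Tr(p\theta-\theta p)^3$, and (\ref{J}) takes the form
\begin{equation}\label{Jcl}
\Theta\circ\Theta=\kappa^2S,\qquad S=\Tr(p^2\theta^2p\theta-p^2\theta p\theta^2).
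\end{equation}
Below we use that $v^a\partial/\partial\theta^a$ sends $\theta^2$ to $v\theta-\theta v$ for even $v$.

\subsection{$SL(N)$ case}
For $N=2$ one has $S=0$, and $\Theta=\Theta_0$ with arbitrary $\beta$. For $N\ge3$ one has $\Theta_2=b\Tr(p^2\theta^2)$. Its gradient in $p$ is $b(p\theta^2+\theta^2p)$ up to a scalar matrix, which drops out of $v\theta-\theta v$. Hence $\delta\Theta_2=0$ and $\Theta_2\circ\Theta_2=b^2S$.

The brackets of degree two are thus those of \cite{AM}, with $b=\pm\kappa$ and arbitrary $\beta$. By Theorem~\ref{T1}, every Poisson bracket with $\beta\ne0$ is isomorphic to one of them. If $\beta=0$, then (\ref{rec}) forces $b=\pm\kappa$ whatever the higher terms are.

\subsection{$SO(N)$ and $Sp(N)$ case}
Let us take
\begin{equation}
\Theta=\Theta_0+\Theta_4,\qquad\Theta_4=-\frac{\kappa^2}{2\beta}\Tr(p\theta^2p\theta^2).
\end{equation}
Then $\Theta\circ\Theta=\beta\delta\Theta_4+\Theta_4\circ\Theta_4$. The first term is
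$$
\beta\delta\Theta_4=-\kappa^2\Tr\big(p\theta^2p(p\theta-\theta p)\big)=\kappa^2S .
$$
The algebra $\G$ consists of the matrices that are skew with respect to a bilinear form. The matrices $p$ and $\theta^2$ are skew and have commuting entries, so $\theta^2p\theta^2$ is skew too. Hence $\partial\Theta_4/\partial p=-\kappa^2\beta^{-1}\theta^2p\theta^2$, with no projection onto $\G$ needed. By the cyclicity of the trace,
$$
\Theta_4\circ\Theta_4=\frac{\kappa^4}{\beta^2}\Tr\big(p\theta^2p\theta^2p\theta^3-p\theta^2p\theta^3p\theta^2\big)=0 .
$$
So (\ref{Jcl}) holds. In tensor notation this solution is the bracket (\ref{quart}).

\subsection{Exceptional case}
Here all exponents other than $m_1$ are at least $4$, so $\dim I^{5,1}=1$ by (\ref{Poin}). Put
$$
\Omega=\tfrac16c(\theta,\theta,\theta),\qquad Q=\delta\Omega=\la p,\mu\ra .
$$
Then $\delta(\Omega Q)=Q^2$. This is nonzero, because the two-form $Q$ has rank greater than two for regular $p$. By (\ref{sol}) and (\ref{nonA}), any solution has $\Theta_4=\Theta^F_4+sQ^2$ with a number $s$.

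The derivation $Q\circ{}=\mu^a\partial/\partial\theta^a$ kills $\mu$, so $Q\circ Q=Q\circ\Theta^F_4=0$. Further, $\Theta^F_4\circ Q$ is a multiple of $\la Zp,DZp\ra=c(Zp,\theta,Zp)=0$. Thus $\Theta_4\circ\Theta_4$ does not depend on $s$. As $\Theta_2=0$, eq.~(\ref{rec}) with $k=4$ gives
$$
\delta\Theta_8=\delta\Theta^F_8,\qquad\Theta^F_8=-\frac{\kappa^4}{90\beta^3}\la p,Z^4p\ra .
$$
The operator $\delta$ is injective on $\ker\sigma\cap I^{8,2}$, and $Z^4$ is symmetric. So $\Theta_8\ne0$ provided that $Z^4\ne0$.

Every exceptional algebra contains $G_2$, so it is enough to check this for $G_2$. Let the short roots have unit length. On unit vectors along a short and a long root, the invariant $\Tr(\ad x)^6=\sum_\alpha\alpha(x)^6$ takes the values $381/8$ and $459/8$. It is therefore not a multiple of $\la x,x\ra^3$. By fact (c), $\Tr(DZ^5)\ne0$, and so $Z^4\neq0$.

The three cases together give

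\begin{theorem}\label{T2}
A Poisson bracket (\ref{AMf}) with $W^0=0$ exists if and only if $\G$ is of type $A$. The least degree in $\theta$ of a Poisson bracket (\ref{AMf}) is two in type $A$. It is four for the other classical algebras, where it is attained by (\ref{quart}). It is at least eight for the exceptional algebras.
\end{theorem}

\section{Poisson brackets of the first order}
In this section we fix any Poisson bracket (\ref{AMf}), allowing $\beta=0$, and find all its extensions to $\M$. Below $u,v\in\Lambda$ and $f,g\in Fun(G)$.

The vector fields $L_a$ form a right-invariant frame on $G$. So (\ref{dec}) shows that the bicovariant extensions are
\begin{equation}
\{u,f\}=X_au\,L_af,\qquad X_x=L_{\hr x}+K_x,
\end{equation}
where $x\mapsto K_x$ is a linear map into the even derivations of $\Lambda$ with $[L_x,K_y]=K_{[x,y]}$.

Two Jacobi identities remain. Expand the first one, $\{u,\{f,g\}\}=\{\{u,f\},g\}-\{\{u,g\},f\}$, by the Leibniz rule:
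$$
[X_b,X_a]u\;L_af\,L_bg=X_du\,\big(L_d\{f,g\}-\{L_df,g\}-\{f,L_dg\}\big).
$$
By (\ref{cov}) this says that $[X_x,X_y]=X_{[x,y]_r}$, and by (\ref{MY}) it is equivalent to
\begin{equation}\label{A}
[K_x,K_y]=\kappa^2L_{[x,y]}\quad\text{on }\Lambda .
\end{equation}
The second one, $\{\{u,v\},f\}=\{\{u,f\},v\}+\{u,\{v,f\}\}$, becomes in the same way
\begin{equation}\label{B}
X_d\{u,v\}-\{X_du,v\}-\{u,X_dv\}=c_{abd}\,X_au\,X_bv .
\end{equation}

Eq.~(\ref{A}) means that $L^\pm=\frac12(L\pm K/\kappa)$ are two commuting representations of $\G$ by even derivations of $\Lambda$. An even derivation is the sum of a part preserving the degree and of parts raising it. The degree preserving parts make the span of the $\theta^a$ a $\G\oplus\G$-module that is irreducible under the diagonal. It is therefore a tensor product $V_+\otimes V_-$ of irreducible modules.

If both factors were nontrivial, $t$ would act on the product as a nonzero traceless operator commuting with the diagonal, which contradicts Schur's lemma. So one of $L^\pm$ takes values in the nilpotent Lie algebra of degree raising derivations. As $\G$ is simple, that representation is zero. Hence (\ref{A}) has just the two solutions $K=\pm\kappa L$, that is, $X_x=L_{\hr_\pm x}$.

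Both of them satisfy (\ref{B}). Indeed, the transpose of $\hr_\pm$ is $-\hr_\mp$. By (\ref{cov}), the left side of (\ref{B}) is $\la e_d,\hr_\mp[e_a,e_b]_r\ra L_au\,L_bv$. The right side is $\la e_d,[\hr_\mp e_a,\hr_\mp e_b]\ra L_au\,L_bv$, and the two agree by (\ref{MY2}).

An isomorphism commutes with $L$, so it cannot change the sign. Combining this with Theorems~\ref{T1} and~\ref{T2} we obtain

\begin{theorem}\label{T3}
Every Poisson bracket (\ref{AMf}) has exactly two extensions to a graded Poisson-Lie structure on $\M$, namely
\begin{equation}\label{first}
\{u,f\}=r_\pm^{ab}L_au\,L_bf,\qquad\text{that is,}\qquad\{\theta_1,T_2\}=[r_\pm,\theta_1]T_2 .
\end{equation}
Up to isomorphism, a simple group has exactly two graded Poisson-Lie structures with $W^0\ne0$. Outside the series $A$ it has no others.
\end{theorem}

This explains, for all simple groups, the observation of \cite{AM} that the brackets of the first order put no constraint on those of the second order.

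\section{Quantization}
We now quantize the structures with $\beta\ne0$. Twists acting on a Clifford algebra through its quadratic elements were used in \cite{Fio,NT}, and the case of $sl(2)$ is treated by explicit relations in \cite{KP}. What we need in addition is a product that is regular at $h=0$ when the Clifford form is itself of order $h$. It is obtained by rescaling the third factor of an associator, an idea due to Enriquez and Etingof \cite{EE}.

\subsection{Quantum invariant forms}
Let $\Phi(A,B)$ be Drinfeld's Knizhnik-Zamolodchikov associator \cite{Dr}. Its logarithm is a Lie series in $A,B$ without linear terms. The element $\Phi=\Phi(2\kappa ht_{12},2\kappa ht_{23})$ of $U(\G)^{\otimes3}[[h]]$ is invariant. Let $\Delta_0$ and $\varepsilon$ be the coproduct and the counit of $U(\G)$.

By Etingof and Kazhdan \cite[Secs.~2, 3, 6]{EK}, there is $J=1+\frac h2r_++O(h^2)$ in $U(\G)^{\otimes2}[[h]]$ such that
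\begin{equation}\label{tw}
\begin{gathered}
\Phi\,(\Delta_0\otimes1)(J)\,J_{12}=(1\otimes\Delta_0)(J)\,J_{23},\\
(\varepsilon\otimes1)J=(1\otimes\varepsilon)J=1 .
\end{gathered}
\end{equation}
The coproduct $\Delta_h=J^{-1}\Delta_0J$ makes $U(\G)[[h]]$ a quasitriangular Hopf algebra $U_h$, with $R=1+hr_++O(h^2)$. We write $J=J^1\otimes J^2$, and similarly for $R$ and $\Phi$. The action of $x\in U(\G)$ through $L$ is written $x\cdot u$.

Let $\Cl$ be the Clifford algebra over $\mathbb{C}[[h]]$ with the relations
$$
\theta^a\theta^b+\theta^b\theta^a=h\beta\delta^{ab}.
$$
Antisymmetrization identifies it equivariantly with $\Lambda[[h]]$. The relations are homogeneous for $\deg\theta=1$, $\deg h=2$. The elements $\gamma(e_a)=-\mu^a/(\beta h)$ of $\Cl[h^{-1}]$ have degree zero and satisfy $[\gamma(e_a),u]=L_au$. They define an equivariant homomorphism $\gamma:U(\G)\to\Cl[h^{-1}]$, and
\begin{equation}\label{gam}
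\gamma(x)\,u=(x_{(1)}\cdot u)\,\gamma(x_{(2)}),\qquad\Delta_0x=x_{(1)}\otimes x_{(2)} .
\end{equation}
On $\Cl[h^{-1}]$ define two new products:
\begin{equation}\label{star}
u\star v=(\Phi^1\cdot u)(\Phi^2\cdot v)\,\gamma(\Phi^3),\qquad u*v=(J^1\cdot u)\star(J^2\cdot v).
\end{equation}
The series converge, since the degrees of their terms tend to infinity. As $\Phi$ is invariant, $\star$ is $\G$-equivariant. It follows that $*$ is covariant with respect to $\Delta_h$.

To prove that $*$ is associative, put $\Psi(u)=(J^1\cdot u)\gamma(J^2)$. This map is injective, because $\Psi-1$ raises the degree. For $H\in U(\G)^{\otimes3}[[h]]$ let $m(H)=(H^1\cdot u)(H^2\cdot v)\gamma(H^3)$. Using in turn (\ref{gam}), (\ref{tw}) and the equivariance of $\star$, we get
\begin{align*}
\Psi(u)\Psi(v)&=m\big((1\otimes\Delta_0)(J)J_{23}\big)=m\big(\Phi\,(\Delta_0\otimes1)(J)J_{12}\big)\\
&=\big(J^1\cdot(u*v)\big)\gamma(J^2)=\Psi(u*v).
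\end{align*}
Associativity follows. Also, (\ref{tw}) and $\Phi(0,B)=1$ give
\begin{equation}\label{invp}
w*u=wu,\qquad u*w=uw\qquad\text{for invariant }w .
\end{equation}
In particular $1$ is the unit.

Next we show that $*$ has no pole at $h=0$ and find its classical limit. Under $1\otimes1\otimes\gamma$ the two arguments of $\Phi$ become
$$
A=2\kappa h\,t\otimes1,\qquad B=-\frac{2\kappa}{\beta}\,1\otimes e_a\otimes\mu^a .
$$
Neither contains $h^{-1}$, so $\Cl$ is closed under $*$. Denote this algebra by $\Lambda_h$.

Since $\log\Phi$ is a Lie series, $\Phi=1+\sum_{s\ge1}\phi_s(\ad B)^sA$ with some numbers $\phi_s$, up to terms at least quadratic in $A$. Those terms are $O(h^2)$. The $\mu^a$ commute modulo $h$, so
$$
u*v=uv+h\big(\tfrac12r_+^{ab}+\phi(Z)_{ba}\big)L_au\,L_bv+O(h^2)
$$
for a power series $\phi$ with $\phi(0)=0$. Thus $\Lambda_h$ is a deformation of $\Lambda$, and its graded commutator defines a Poisson bracket. From $\theta_p*\theta_p=h\Pi+O(h^2)$ we read off
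$$
\Pi=\Pi_r+\tfrac\beta2\la p,p\ra+\phi(Z)_{ba}\,\xi_a\xi_b .
$$
The last term is invariant and has positive degree in $\theta$. It is killed by $\sigma$, because $\sigma\xi=2\mu$, $Z\mu=0$ and $Z$ is skew. So all $Y_k$ vanish, and by Theorem~\ref{T1} the bracket is (\ref{coth}). The values of the $\phi_s$ are not needed.

Finally, regard $\Omega=\frac16c(\theta,\theta,\theta)$ as an element of $\Cl$ and put
\begin{equation}\label{d}
du=\frac1{\beta h}\big(\Omega*u-(-1)^{|u|}u*\Omega\big).
\end{equation}
This is an equivariant odd derivation of $*$. By (\ref{invp}) it is also a derivation of the Clifford product. There one finds $d\theta^a=\mu^a$ and $d\mu^a=L_a\Omega=0$. So $d$ preserves $\Lambda_h$ and $d^2=0$. Modulo $h$ it is the Maurer-Cartan differential $d\theta=\theta^2$.

\subsection{Quantum external algebra}
Pair $Fun(G)$ with $U(\G)$ by $(f,x)=(x\cdot f)(e)$. Let $Fun_h(G)$ be the Hopf algebra $Fun(G)[[h]]$ with the undeformed coproduct and the product dual to $\Delta_h$. For $y\in\G$ one has $(f,xy)=(L_yf,x)$ and $(f,yx)=-(\bar L_yf,x)$. Hence $Fun_h(G)$ is a $U_h$-module algebra with respect to $L$, and its classical limit is the Sklyanin bracket.

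Let $\M_h$ be the braided tensor product of $\Lambda_h$ and $Fun_h(G)$:
\begin{equation}\label{Mh}
(u\otimes f)(v\otimes g)=u*(R^2\cdot v)\otimes(R^1\cdot f)\,g .
\end{equation}
The braided tensor product of two module algebras over a quasitriangular Hopf algebra is an associative module algebra \cite[Ch.~9]{Maj}. Dually, the coactions $\Delta_L$ of the two factors extend to a homomorphism $\M_h\to Fun_h(G)\otimes\M_h$. The coaction $\Delta_R$ is a homomorphism as well, since it is one on $Fun_h(G)$ and commutes with $L$.

From (\ref{Mh}),
$$
uf-fu=-h\,r_+^{ba}L_au\,L_bf+O(h^2)=h\,r_-^{ab}L_au\,L_bf+O(h^2).
$$
This is (\ref{first}) with the lower sign. Replacing $R$ by $R_{21}^{-1}$ gives the upper sign. Every other structure with $\beta\ne0$ is reached by transporting $*$ and $d$ along an automorphism from Theorem~\ref{T1}. We have proved

\begin{theorem}
For every simple $G$, each graded Poisson-Lie structure with $W^0\ne0$ is the classical limit of an associative $\mathbb{Z}_2$-graded algebra $\M_h$, bicovariant under $Fun_h(G)$. The $2^{\dim G}$ ordered monomials $\theta^{a_1}*\dots*\theta^{a_k}$, $a_1<\dots<a_k$, form a basis of $\M_h$ as a right $Fun_h(G)$-module. The subalgebra $\Lambda_h$ has an equivariant odd derivation $d$ with $d^2=0$, which for the bracket (\ref{coth}) reduces modulo $h$ to the Maurer-Cartan differential.
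\end{theorem}

The statement about the basis holds because it holds modulo $h$.

\section{Concluding remarks}
Outside the series $A$ we have found all graded Poisson-Lie structures and quantized them. The tensor $W^0$, which is optional for $SL(N)$, is indispensable for the other groups. It lets $W^4$ absorb the defect of the Jacobi identity found in \cite{AIP}.

The iteration (\ref{sol}) and the isomorphism argument use only a nondegenerate invariant symmetric form on the space of odd generators, with $\xi_a=L_a\theta_p$. They apply unchanged when $\theta$ takes values in any orthogonal $G$-module. This includes the $N^2$-dimensional $SO(N)$- and $Sp(N)$-covariant forms that are also examined in \cite{AIP}.

The operator (\ref{d}) does not extend to a quantization of the de Rham differential on all of $\M$. For $dT=\theta T$, eq.~(\ref{first}) gives
$$
\{dT_1,T_2\}+\{T_1,dT_2\}-d\{T_1,T_2\}=\pm2\kappa\,[t,\theta_1]\,T_1T_2\ne0 .
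$$
By Theorem~\ref{T3}, the obstruction of \cite{BM} therefore persists for $\mathbb{Z}_2$-graded brackets.

We have not determined the higher terms for $SL(N)$ with $\beta=0$, or the exact least degree for the exceptional groups. Our quantization is formal in $h$. For $SO_q(N)$ and $Sp_q(N)$ the simple shape of (\ref{quart}) suggests looking for quartic $R$-matrix relations valid at numerical values of $q$.

\begin{thebibliography}{99}
\bibitem{Don} J.~Donin, Double quantization on coadjoint representations of simple Lie groups and its orbits, math/9909160.
\end{thebibliography}

\end{document}
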